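# Tiling the integers one prime at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coven and Meyerowitz showed that two conditions on cyclotomic divisors characterize the finite sets which tile the integers, provided the size of the set has at most two prime factors. We give a short, self-contained proof. It rests on one lemma, proved by counting multiplicities of polynomial factors modulo a prime. The number of prime factors plays no part, so the proof also gives the recent extension of the theorem to all finite sets.

## Introduction

A finite set $A$ of integers *tiles the integers* if, for some set $C$, the translates $A+c$ with $c\in C$ partition $\mathbb Z$. We then write $A\oplus C=\mathbb Z$. The problem is to recognize such sets. D. Newman [New] did this when the size $\#A$ is a prime power, and E. Coven and A. Meyerowitz [C-M] did it when $\#A$ has at most two prime factors.

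Translating $A$ affects neither tiling nor the conditions below, so we take $A$ to be a nonempty finite set of nonnegative integers. Put $A(x)=\sum_{a\in A}x^a$. Write $\Phi_s(x)$ for the $s$-th cyclotomic polynomial, and $S_A$ for the finite set of prime powers $s>1$ with $\Phi_s(x)\mid A(x)$. The conditions of Coven and Meyerowitz are:

- **(T1)** $A(1)=\prod_{s\in S_A}\Phi_s(1)$.
- **(T2)** $\Phi_{s_1\cdots s_k}(x)\mid A(x)$ whenever $k\ge1$ and $s_1,\dots,s_k\in S_A$ are powers of distinct primes.

**Theorem A.** *Conditions (T1) and (T2) together imply that $A$ tiles the integers.*

**Theorem B.** *Every $A$ which tiles the integers satisfies (T1) and (T2).*

**Corollary.** *Whatever its size, $A$ tiles the integers exactly when (T1) and (T2) hold.*

Theorem A and the necessity of (T1) are proved in [C-M], as is the necessity of (T2) when $\#A$ has at most two prime factors. That restriction was removed in 2026 by J. Prajapati [Pra] and, independently, by C. Li et al. [Li]. Our contribution is the proof of Theorem B.

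The two-prime proof in [C-M] uses R. Tijdeman's dilation theorem [Tij], a theorem of A. Sands [San] on factorizations of cyclic groups, and several lemmas which carry (T2) through an induction on the period. Prajapati's proof divides the period by a prime $p$ at each step. It uses irreducibility over cyclotomic fields, a classification of certain $0$–$1$ matrices, and a Frobenius argument to produce a family of smaller tilings. It then recovers (T2) for both factors, case by case. We know [Li] only through the account in [H+] and cannot compare methods with it.

Our proof needs none of these intermediate results. Lemma 2.2 moves the whole $p$-part of a tiling complement into an explicit factor in one step. One application for each prime leaves the explicit complement used for Theorem A, and (T1) and (T2) are read off together. Neither condition is carried through an induction.

The closest earlier argument known to us is Prajapati's. From it we take the idea of multiplying residue-class pieces of the two factors and testing the product modulo $p$ in a group of order prime to $p$. The passage from a congruence to an equality by positivity comes from the proof of Tijdeman's theorem in [C-M, Lemma 3.1]. What we add is to multiply the two factors by complementary cyclotomic products beforehand. The required congruence then follows from the pigeonhole principle.

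Sections 1–3 contain the complete proof and assume only textbook facts about polynomials. Section 4 gives a consequence and an example.

## 1. Preliminaries

Let $G_n(x)=1+x+\dots+x^{n-1}$. Let $\mathbb N[x]$ be the set of polynomials with nonnegative integer coefficients. We identify such a polynomial with its multiset of exponents, and define $S_A$ as above for any nonzero $A\in\mathbb N[x]$.

**Lemma 1.1.**

1. *$\Phi_s$ is a monic integer polynomial whose roots are the primitive $s$-th roots of unity. It divides every integer polynomial which vanishes at one of them.*
2. *$G_n=\prod_{t\mid n,\ t>1}\Phi_t$, and $G_{km}(x)=G_k(x)G_m(x^k)$.*
3. *If $s>1$ is a power of the prime $p$, then $\Phi_s(x)=G_p(x^{s/p})$. Hence $\Phi_s\in\mathbb N[x]$, and the product of $\Phi_s(1)$ over the prime power factors $s>1$ of $n$ is $n$.*
4. *Over $\mathbb Z$ or $\mathbb F_p$, if $G_k$ divides $F$, then the $k$ coefficients of the remainder of $F$ modulo $x^k-1$ are equal.*

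*Proof.* The first three parts are standard. For (4), we have $xG_k\equiv G_k \pmod{x^k-1}$, so $QG_k\equiv Q(1)G_k$ for every polynomial $Q$. ∎

For $A,B\in\mathbb N[x]$, call $B$ a *complement of $A$ modulo $n$* if
$$A(x)B(x)\equiv G_n(x)\pmod{x^n-1}.$$
This says that the sums $a+b$, counted with multiplicity, meet each residue class modulo $n$ once. In that case $A\oplus(B+n\mathbb Z)=\mathbb Z$.

The converse goes back to Hajós and de Bruijn (see [C-M, Section 1]). We give Newman's argument [New].

**Lemma 1.2.** *If $A$ tiles the integers, then $A$ has a complement modulo some $n$ which is a multiple of every member of $S_A$.*

*Proof.* Let $A\oplus C=\mathbb Z$, let $c$ be the indicator function of $C$, and let $L=\max A-\min A$. We have $\sum_{a\in A}c(k-a)=1$ for all $k$. So any block of $L+1$ consecutive values of $c$ determines the next value and the preceding one, and hence all of $c$. There are finitely many possible blocks, so some block occurs twice and $c$ is periodic. Choose a multiple $n$ of the period divisible by every member of $S_A$. Then $C\cap\{0,\dots,n-1\}$ is a complement of $A$ modulo $n$. ∎

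## 2. Tiling results

Fix $n$ and a nonzero $A\in\mathbb N[x]$. For each prime $p\mid n$ write $n=N_pm_p$, where $N_p$ is a power of $p$ and $p\nmid m_p$. Define
$$D_p(x)=\prod_{\substack{s\mid N_p,\ s>1\\ s\notin S_A}}\Phi_s(x^{m_p}),\qquad
E_p(x)=\prod_{\substack{s\mid N_p\\ s\in S_A}}\Phi_s(x^{m_p}),\qquad
D=\prod_{p\mid n}D_p.$$
By Lemma 1.1, these polynomials lie in $\mathbb N[x]$, and
$$D_p(x)E_p(x)=G_{N_p}(x^{m_p}).\tag{2.1}$$

The polynomial $D$ is the complement constructed in [C-M, Theorem A]. I. Łaba and I. Londner [L-L, Proposition 3.4] observed that the reasoning there can be reversed.

**Lemma 2.1.** *Let $n$ be a multiple of every member of $S_A$. Then $D$ is a complement of $A$ modulo $n$ if and only if $A$ satisfies (T1) and (T2).*

*Proof.* $D$ is a complement exactly when $AD$ agrees with $G_n$ at all $n$-th roots of unity. That is, $AD$ must equal $n$ at $1$ and vanish at the others.

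By Lemma 1.1(3), $n=D(1)\prod_{s\in S_A}\Phi_s(1)$. So the requirement at $1$ is (T1).

Let $\omega$ have order $t>1$, where $t\mid n$, and write $t=s_1\cdots s_k$ as a product of powers of distinct primes. The order of $\omega^{m_p}$ is the largest power of $p$ dividing $t$. Hence $D(\omega)\ne0$ exactly when every $s_i$ lies in $S_A$. The remaining requirement is therefore that $\Phi_t\mid A$ for all such $t$. This is (T2), since every product named in (T2) divides $n$. ∎

*Proof of Theorem A.* Let $n=\operatorname{lcm}(S_A)$. By Lemma 2.1, $A\oplus(D+n\mathbb Z)=\mathbb Z$. ∎

For Theorem B we must turn an arbitrary complement into $D$. The next lemma, proved in Section 3, does this for one prime.

**Lemma 2.2 (Exchange lemma).** *Let $A,B\in\mathbb N[x]$, with $B$ a complement of $A$ modulo $n$, and let $p$ be a prime factor of $n$. Let $B'$ be the sum of those terms of $BE_p$ whose exponents are multiples of $N_p$. Then $B'$ is a complement of $AD_p$ modulo $n$.*

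*Proof of Theorem B.* Take $n$ and a complement $B_0$ from Lemma 1.2. Let $p_1,\dots,p_r$ be the distinct prime factors of $n$, and put $A_k=AD_{p_1}\cdots D_{p_k}$, with $A_0=A$.

For distinct prime factors $p,q$ of $n$, both $D_q$ and $E_q$ are polynomials in $x^{N_p}$, because $N_p\mid m_q$. In particular $D_q(\omega)=D_q(1)\neq0$ whenever $\omega^{N_p}=1$. So the polynomials $D_{p_k}$ and $E_{p_k}$ defined from $A_{k-1}$ are the same as those defined from $A$.

Apply Lemma 2.2 to $A_{k-1}$, $B_{k-1}$ and $p_k$, for $k=1,\dots,r$ in turn. Each step gives a complement $B_k$ of $A_k$ modulo $n$. Step $k$ makes all exponents of the complement multiples of $N_{p_k}$. Later steps preserve this, since they only multiply by polynomials in $x^{N_{p_k}}$ and discard terms.

Thus $B_r$ is a polynomial in $x^n$, and
$$B_r(1)\,A(x)D(x)\equiv G_n(x)\pmod{x^n-1}.$$
The nonnegative integer $B_r(1)$ divides the coefficients of $G_n$, so it equals $1$. Lemma 2.1 now gives (T1) and (T2). ∎

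## 3. Proof of the exchange lemma

Write $N=N_p$ and $m=m_p$. Put $U=AD_p$ and $V=BE_p$, and sort their terms by exponent modulo $N$:
$$U(x)=\sum_{i=0}^{N-1}x^iU_i(x^N),\qquad V(x)=\sum_{i=0}^{N-1}x^iV_i(x^N).$$
Then $U_i,V_i\in\mathbb N[x]$ and $B'(x)=V_0(x^N)$. We show that for every $i$,
$$U_i(x)V_0(x)\equiv G_m(x)\pmod{x^m-1}.\tag{3.1}$$
This suffices. Replacing $x$ by $x^N$, multiplying by $x^i$ and summing over $i$ gives
$$U(x)B'(x)\equiv G_N(x)G_m(x^N)=G_n(x)\pmod{x^n-1}.$$
We use the hypothesis in the form $A(1)B(1)=n$ and $G_n\mid AB$.

*Step 1: $U_i(1)V_0(1)=m$.* Let $\omega$ be a complex root of $G_N$, of order $s$. Then $\omega^m$ also has order $s$. If $s\in S_A$, then $A(\omega)=E_p(\omega)=0$. If $s\notin S_A$, then $D_p(\omega)=0$, and $B(\omega)=0$ because $A(\omega)B(\omega)=0$ and $A(\omega)\ne0$.

So $G_N$ divides both $U$ and $V$. By Lemma 1.1(4), $U_i(1)=U(1)/N$ and $V_0(1)=V(1)/N$. By (2.1), $U(1)V(1)=nN=mN^2$, and the claim follows.

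*Step 2: $G_m$ divides $U_iV_0$ in $\mathbb F_p[x]$.* In this ring $f(x)^N=f(x^N)$ for every $f$. Hence
$$D_pE_p=\frac{x^{mN}-1}{x^m-1}=(x^m-1)^{N-1},\qquad G_n=G_m\cdot(x^m-1)^{N-1}.$$
Thus $G_m^{N-1}$ divides $D_pE_p$ and $G_m^N$ divides $AB$, so
$$G_m^{\,2N-1}\mid UV.$$
Let $f$ be an irreducible factor of $G_m$. It occurs at least $2N-1$ times in $UV$, so it occurs at least $N$ times in $U$ or in $V$. That is, $f(x^N)$ divides $U$ or $V$.

If $U(x)=f(x^N)Q(x)$, then sorting the terms of $Q$ by exponent modulo $N$ gives $U_i=fQ_i$. Likewise, if $f(x^N)$ divides $V$, then $f$ divides $V_0$. In either case $f\mid U_iV_0$. Since $p\nmid m$, the polynomial $x^m-1$ is prime to its derivative, so $G_m$ has no repeated factor. Therefore $G_m\mid U_iV_0$.

*Step 3: positivity.* Reduce $U_iV_0$ modulo $x^m-1$ in $\mathbb Z[x]$. The $m$ coefficients of the remainder are nonnegative integers. By Step 1 their sum is $m$. By Step 2 and Lemma 1.1(4), they are congruent to one another modulo $p$. If one were $0$, then $p$ would divide them all, and so would divide $m$. Hence each is at least $1$, and so each equals $1$. This is (3.1). ∎

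## 4. Structure and an example

The induction in [C-M] depends on finding a tiling in which the tile or the translation set lies in some $p\mathbb Z$. As explained there, examples of S. Szabó [Sza] show that this can be impossible when $\#A$ has three prime factors. Lemma 2.2 avoids the obstacle by enlarging the tile: $A\oplus D_p$ always has a translation set inside $N_p\mathbb Z$. This gives a description of tiles in terms of a modulus with one prime factor fewer.

**Corollary 4.1.** *Let $p$ be a prime factor of $n$, and write $A(x)D_p(x)=\sum_{i=0}^{N_p-1}x^iU_i(x^{N_p})$. Then $A$ has a complement modulo $n$ if and only if the $U_i$ have a common complement modulo $m_p$.*

*Proof.* One direction is (3.1). Conversely, if $W$ is a common complement, the summation following (3.1) shows that $D_p(x)W(x^{N_p})$ is a complement of $A$ modulo $n$. ∎

We close by running the proof of Theorem B on de Bruijn's example, in the form given in [C-M, Section 4] with the two factors interchanged. Here $n=72$,
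$$A=\{0,8,16,18,26,34\},\qquad B_0=\{0,1,5,6,12,25,29,36,42,48,49,53\},$$
and $S_A=\{3,4\}$.

For $p=3$ we have $D_3=\{0,24,48\}$ and $E_3=\{0,8,16\}$. The multiples of $9$ in the sumset $B_0+E_3$ form $B_1=\{0,9,36,45\}$.

For $p=2$ we have $D_2=\{0,9,36,45\}$ and $E_2=\{0,18\}$. The only multiple of $8$ in the sumset $B_1+E_2$ is $0$, so $B_2=\{0\}$. Accordingly,
$$A\oplus D_3\oplus D_2=\{0,8,\dots,64\}\oplus\{0,9,\dots,63\}$$
meets every residue class modulo $72$ once.
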